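\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Et}{\widetilde{\mathbb E}}
\newcommand{\Pp}{\mathsf P}
\newcommand{\Pt}{\widetilde{\mathsf P}}
\newcommand{\Qq}{\mathsf Q}
\newcommand{\Av}{\mathsf A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\HS}{\mathrm{HS}}

\title{A short proof of sharp detection and triangle likelihood limits\\ for quadratic spherical kernel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

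\begin{abstract}
We consider testing $G(n,1/2)$ against the random geometric graph on
$\mathbb S^{d-1}$ with connection function $[1+\beta(dt^2-1)/(d-1)]/2$.
Put $N=(d-1)(d+2)/2$ and $\Delta_n=\binom n3^{1/2}|\beta|^3/N^2$.
Lin and Lu proved that the total variation distance tends to zero if
$\Delta_n\to0$, to one if $\Delta_n\to\infty$, and to $2\Phi(\Delta/2)-1$ if
$\Delta_n\to\Delta$ and $N\to\infty$. They also obtained polynomial error
bounds when $\beta$ scales as a power of $n$. We give a short, self-contained
proof of all these statements. A cavity inequality, applied to all centered
$L^4$ functions of the latent points at once, bounds their posterior means and
identifies the likelihood contributed by each new vertex. No truncation,
subgraph enumeration or division into signal regimes is needed. For bounded
$\Delta_n$, the proof gives the explicit error $O(N^{-1/12})$, with no scaling
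assumption on $\beta$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Testing for latent geometry}

In a random geometric graph, each vertex carries a hidden position, and the
probability of an edge depends on the positions of its endpoints. We take
independent uniform points $X_1,\dots,X_n$ on $\mathbb S^{d-1}$. Given these
points, each pair $i<j$ is joined independently with probability
$K(\langle X_i,X_j\rangle)$.

The detection problem \cite{BDER} is to tell this graph from an
Erd\H os--R\'enyi graph of the same density, without seeing the points. The
smallest possible sum of the two error probabilities is one minus the total
variation distance between the graph laws. The problem is therefore to
determine that distance.

\subsection{The quadratic kernel and the triangle scale}

This paper concerns the kernel
\[
 K(t)=\frac12\Bigl(1+\beta\,\frac{dt^2-1}{d-1}\Bigr),\qquad 0<|\beta|\le1,
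\]
whose edge density is $1/2$. Write $\Pp_n$ for the resulting graph law and
$\Qq_n$ for $G(n,1/2)$. The function $2K-1$ is a zonal harmonic of degree two,
and the harmonics of this degree form a space of dimension $N=(d-1)(d+2)/2$.

Encode edges by signs. The product of the signs around a triangle has mean
$\beta^3/N^2$ under $\Pp_n$ and mean zero under $\Qq_n$. After summing over
triangles and dividing by the null standard deviation, the shift in the mean is
\[
 \Delta_n=\sqrt{\tbinom n3}\,\frac{|\beta|^3}{N^2}.
\]
It is of order one exactly when $N\asymp n^{3/4}|\beta|^{3/2}$.

\subsection{Results and interpretation}

Lin and Lu \cite[Theorems 3.1 and 3.2]{LL} showed that $\Delta_n$ governs the
whole testing problem, as summarized in Table~\ref{tab:regimes}. Our
contribution is a much shorter proof of both theorems, including their
finite-sample part. Apart from elementary inequalities, the only result we
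quote is hypercontractivity for polynomials of degree two.

The proof also strengthens the finite-sample statement. Whenever $\Delta_n$ is
bounded, the Gaussian formula for the total variation distance has error
$O(N^{-1/12})$. So does the approximation of the log-likelihood by the signed
triangle count.

\begin{table}[ht]
\centering
\caption{The three regimes and the sections that treat them.}
\label{tab:regimes}
\smallskip
\begin{tabular}{@{}lllc@{}}
\toprule
Regime & Hypothesis & Limit of $\TV(\Pp_n,\Qq_n)$ & Sections\\
\midrule
Detection & $\Delta_n\to\infty$ & $1$ & \ref{sec:detection}\\
Indistinguishability & $\Delta_n\to0$ & $0$ & \ref{sec:likelihood}--\ref{sec:cavity}\\
Critical window & $\Delta_n\to\Delta$, $N\to\infty$ & $2\Phi(\Delta/2)-1$ & \ref{sec:critical}--\ref{sec:quantitative}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Overview of the proofs}

\paragraph{Detection.}
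Chebyshev's inequality for the signed triangle count is enough.

\paragraph{Indistinguishability.}
We reveal the vertices one at a time. The likelihood of the edges at a new
vertex is a polynomial in their signs. Its coefficients are posterior means of
centered functions of the earlier latent points. Let $\rho$ be the best
constant in the inequality
\[
 \bigl\|\E[f\mid\text{graph}]\bigr\|_2^2\le2^{|S|}\rho\,\|f\|_4^2,
\]
where $f$ depends on the points in an arbitrary set $S$ and is centered in one
of them.

Delete the vertex in which $f$ is centered and apply Bayes' formula. Terms
that use an edge inside $S$ gain a factor $\delta=\beta^2/N$. Every other term
is again a centered function, and it gains a factor of order
$\eps=n\beta^2/N^{3/2}$ for each new point. Hence
$\rho\le C(\delta+\eps\rho)$, and so $\rho\le2C\delta$ when $\eps$ is small.
This gives $\KL(\Pp_n\|\Qq_n)=O(\Delta_n^2)$.

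\paragraph{The critical likelihood.}
In the critical window $\eps\asymp N^{-1/6}$ is still small. The same estimates
show that the likelihood of a new vertex is one plus a multiple of the signed
triangles it closes, up to a smaller error. We turn these leading terms into an
explicit graph law and compare it with $\Pp_n$ in relative entropy. The
remaining calculation takes place under $\Qq_n$.

\subsection{Relation to previous work}

\paragraph{Geometric graph testing.}
Signed triangles were introduced for this problem by Bubeck, Ding, Eldan and
R\'acz \cite{BDER}. Mao, Wu and Xu \cite{MWX} found the threshold for smooth
kernels with $K'(0)\ne0$ and predicted the quadratic threshold. For critical
limits in related models, see R\'acz and Richey \cite{RR}, Mao and Wee
\cite{MW}, and the cubic model of Lin and Lu \cite{LLcubic}.

\paragraph{Earlier proofs for quadratic kernels.}
The proof in \cite{LL} bounds the second moment of the likelihood under a
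conditioned prior. It uses separate matrix recursions for weak and strong
signals, an interpolation from a symmetrized prior, and moment inequalities for
$U$-statistics. Its critical part adds a subgraph expansion and central limit
theorems under both laws. We keep its feature representation and its triangle
variance calculation, and we prove both again.

The dichotomy outside the critical window is also a case of Luo's theorem for
polynomial kernels of bounded degree \cite[Theorem 1.1]{Luo}. That theorem is
proved by a graph expansion of cumulants, higher-order spherical integration by
parts, and an entropy comparison. It gives no critical profile. Huang and Li
\cite{HL} obtain the threshold for fixed smooth kernels whose first nonzero
derivative at zero has order at least two. They use replicas, with separate
arguments for the posterior terms of orders two, three and higher. For the
present kernel, the three lemmas of Section~\ref{sec:cavity} handle all orders
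together.

\paragraph{Posterior analysis and the cavity method.}
Vertex exposure with the entropy chain rule goes back to \cite{BBN,LMSY}.
Expanding each increment in posterior means is the approach of \cite{MWX}.

The work closest to ours in method is that of Du, Mao, Sun, Wu and Xu
\cite{DMSWX} on sparse hard-threshold graphs. They delete a vertex, apply
Bayes' formula, and control a small denominator by the one-vertex $\chi^2$
divergence, which leads to a self-bounding inequality. That scheme is due to
them. Their recursion runs over spherical harmonics of bounded degree, so it
needs separate estimates for Fourier and harmonic remainders.

Our proof differs in three ways. First, the recursion runs over all centered
$L^4$ functions. This class is closed under deletion, so there are no
remainders. Second, exchangeability handles the small denominator with no
logarithmic loss. This matters because $N$ may grow arbitrarily slowly.
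Third, an explicit comparison law converts the same recursion into the critical
likelihood expansion.

\subsection{Organization}

The model and theorems are in Sections~\ref{sec:model} and~\ref{sec:results},
and detection is proved in Section~\ref{sec:detection}.
Section~\ref{sec:likelihood} deduces indistinguishability from a one-vertex
estimate, which Section~\ref{sec:cavity} proves. Sections~\ref{sec:critical}
and~\ref{sec:quantitative} treat the critical window.
Appendix~\ref{app:features} verifies the feature identities.

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, $X_S=(X_i)_{i\in S}$ and $x_+=\max\{x,0\}$. The
standard normal distribution function is $\Phi$. The letter $C$ denotes an
absolute constant, and $C_b$ a constant depending only on $b$. Both may change
between occurrences.

\section{The model and testing notation}
\label{sec:model}

Let $n\ge3$, $d\ge2$ and $0<|\beta|\le1$. Set $Y_{ij}=Y_{ji}=1$ if $ij$ is an
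edge, and $Y_{ij}=Y_{ji}=-1$ otherwise. In the geometric model these signs are
independent given the latent points, with means $\beta B_{ij}$, where
\[
 B_{ij}=\frac{d\langle X_i,X_j\rangle^2-1}{d-1}\in[-1,1].
\]
The symbols $\mathbb P$, $\E$ and $\|\cdot\|_p$ refer to this joint law of
points and signs. Every graph has positive probability, so
$L_n=d\Pp_n/d\Qq_n$ is positive. The normalized signed triangle count is
\[
 W_n=\operatorname{sgn}(\beta)\binom n3^{-1/2}\sum_{i<j<k}Y_{ij}Y_{ik}Y_{jk}.
\]

We use the three parameters
\[
 \tau=\frac{\beta^3}{N^2},\qquad \delta=\frac{\beta^2}{N},\qquad
 \eps=\frac{n\beta^2}{N^{3/2}}.
\]
Since $\Delta_n^2=\binom n3\tau^2$ and $\binom n3\ge n^3/27$, they satisfy
\begin{equation}\label{eq:scales}
 \eps=\frac{n\delta}{\sqrt N},\qquad \eps^2\delta=n^2\tau^2,\qquad
 n^3\tau^2\le27\Delta_n^2,\qquad \eps\le3\Delta_n^{2/3}N^{-1/6}.
\end{equation}

\subsection{The feature representation}

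Let $V$ be the $N$-dimensional space of traceless symmetric $d\times d$
matrices, with the Hilbert--Schmidt inner product. As in \cite{LL}, put
\[
 q_i=\sqrt{\frac d{d-1}}\Bigl(X_iX_i^\top-\frac1dI_d\Bigr)\in V.
\]

\begin{lemma}[Feature moments and symmetry]\label{lem:features}
We have $\|q_i\|_\HS=1$, $\langle q_i,q_j\rangle=B_{ij}$ and $\E q_i=0$.
For $H,H'\in V$ and $p\ge2$,
\begin{equation}\label{eq:moments}
 \E\langle q_i,H\rangle\langle q_i,H'\rangle=\frac{\langle H,H'\rangle}N,
 \qquad
 \|\langle q_i,H\rangle\|_p\le(p-1)\frac{\|H\|_\HS}{\sqrt N}.
\end{equation}
Moreover, each single point $X_i$ is independent of the graph.
\end{lemma}

The proof is in Appendix~\ref{app:features}. In particular,
$\|B_{ij}\|_p\le(p-1)/\sqrt N$ for $i\ne j$.

\subsection{Standard inequalities}

We have $\TV(\Pp_n,\Qq_n)=\frac12\E_{\Qq_n}|L_n-1|=\E_{\Qq_n}(1-L_n)_+$.
For positive probability densities $L,R$ with respect to $\Qq_n$, the usual
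comparison of distances \cite[Chapter 2]{Tsybakov} reads
\begin{equation}\label{eq:distances}
 \tfrac14\bigl(\E_{\Qq_n}|L-R|\bigr)^2
 \le\E_{\Qq_n}\bigl(\sqrt L-\sqrt R\bigr)^2
 \le\E_{\Qq_n}\bigl[L\log(L/R)\bigr].
\end{equation}

Let $F$ be a polynomial of degree at most two in independent standard Gaussian
variables, or in independent uniform signs. Hypercontractivity
\cite[Chapter 5]{Janson}, \cite[Theorem 9.21]{ODonnell} states that
\begin{equation}\label{eq:hyper}
 \|F\|_p\le(p-1)\|F\|_2,\qquad p\ge2,
\end{equation}
with norms taken under the law of those variables.

\section{Main results}
\label{sec:results}

In all limits $n\to\infty$, and both $d$ and $\beta$ may depend on $n$.

\begin{theorem}[Sharp detection threshold]\label{thm:threshold}
If $N/(n^{3/4}|\beta|^{3/2})\to0$, then $\TV(\Pp_n,\Qq_n)\to1$.
If $N/(n^{3/4}|\beta|^{3/2})\to\infty$, then $\TV(\Pp_n,\Qq_n)\to0$.
\end{theorem}

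The two hypotheses are equivalent to $\Delta_n\to\infty$ and $\Delta_n\to0$,
respectively.

\begin{theorem}[Critical profile with explicit errors]\label{thm:critical}
For every $b>0$ there is $C_b$ such that, whenever $\Delta_n\le b$ and
$0<t\le1$,
\begin{align}
 \bigl|\TV(\Pp_n,\Qq_n)-\{2\Phi(\Delta_n/2)-1\}\bigr|
 &\le C_bN^{-1/12},\label{eq:TV}\\
 \Qq_n\bigl\{|\log L_n-(\Delta_nW_n-\Delta_n^2/2)|>t\bigr\}
 &\le C_bt^{-1}N^{-1/12}.\label{eq:LAN}
\end{align}
In particular, the following statements hold.

\smallskip\noindent
\emph{(i) The limit.} If $N\to\infty$ and $\Delta_n\to\Delta\in(0,\infty)$,
then $\TV(\Pp_n,\Qq_n)\to2\Phi(\Delta/2)-1$.

\smallskip\noindent
\emph{(ii) Polynomial rates.} Suppose that $\Delta_n\le b$ and
$\beta^2\ge c_-n^{-r}$, where $c_->0$ and $0\le r<1$. Then the left sides of
\eqref{eq:TV} and \eqref{eq:LAN} are at most $C'n^{-\gamma}$ and
$C't^{-2}n^{-\gamma}$, respectively. Here $\gamma=(1-r)/16$, and $C'$ depends
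only on $b$ and $c_-$.
\end{theorem}

Theorem~\ref{thm:threshold} is \cite[Theorem 3.1]{LL}. Parts (i) and (ii)
contain \cite[Theorem 3.2]{LL}. The polynomial rate there has an unspecified
exponent, and it also assumes $\Delta_n\ge a>0$ and $\beta^2\le c_+n^{-r}$.

\section{Signed triangles and detection}
\label{sec:detection}

The following variance calculation is the standard one \cite{BDER,MWX,LL}.

\begin{proposition}[Detection]\label{prop:detection}
If $\Delta_n\to\infty$, then $\TV(\Pp_n,\Qq_n)\to1$.
\end{proposition}

\begin{proof}
Under $\Qq_n$ the triangle products are orthonormal and centered, so $W_n$ has
mean zero and variance one.

Now work under $\Pp_n$. Fix one latent point of a cycle of length $m$ and
integrate out the others using \eqref{eq:moments}. The product of the signs
around the cycle has conditional mean $\beta^m/N^{m-1}$, whatever the fixed
point is. Hence $\E W_n=\Delta_n$, and triangles with at most one common vertex
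are uncorrelated.

A triangle shares an edge with $3(n-3)$ others. Each such pair multiplies to a
four-cycle, so its covariance is at most $\beta^4/N^3$. By \eqref{eq:scales},
\[
 \operatorname{Var}_{\Pp_n}(W_n)\le1+3n\beta^4/N^3\le1+3\eps\le1+9\Delta_n^{2/3}.
\]
By Chebyshev's inequality, the test that rejects $\Qq_n$ when
$W_n>\Delta_n/2$ has total error at most
$4(2+9\Delta_n^{2/3})/\Delta_n^2\to0$.
\end{proof}

\section{Likelihood increments and indistinguishability}
\label{sec:likelihood}

Let $\cF_k$ be the $\sigma$-field generated by the graph induced on $[k]$,
whose law is $\Pp_k$. Define the \emph{cavity law} $\Pt_k$ on graphs with
vertex set $[k]$ as follows. Draw the graph on $[k-1]$ from $\Pp_{k-1}$, and
independently give the pairs containing $k$ independent uniform signs. Write
$\Et_k$ for expectation under this law, and put
\[
 \ell_k=\frac{d\Pp_k}{d\Pt_k},\qquad
 z_k=\tau\sum_{i<j<k}Y_{ij}Y_{ik}Y_{jk},
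\]
where the sum is over $i$ and $j$. Since $\Pp_2=\Qq_2$,
\begin{equation}\label{eq:factor}
 L_n=\prod_{k=3}^n\ell_k,\qquad \Delta_nW_n=\sum_{k=3}^nz_k.
\end{equation}

\begin{proposition}[Likelihood of one new vertex]\label{prop:increment}
There is an absolute constant $\eps_0\in(0,1)$ such that, if $\eps\le\eps_0$,
then for $3\le k\le n$,
\begin{align}
 \Et_k(\ell_k-1)^2&\le Cn^2\tau^2,\label{eq:increment-a}\\
 \Et_k(\ell_k-1-z_k)^2&\le C(\eps+N^{-1/2})\,n^2\tau^2.\label{eq:increment-b}
\end{align}
\end{proposition}

We prove this in Section~\ref{sec:cavity}. The first bound already completes
the dichotomy.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The first assertion is Proposition~\ref{prop:detection}. If $\Delta_n\to0$,
then $\eps\le\eps_0$ eventually, by \eqref{eq:scales}. Using $\log x\le x-1$
and $\Et_k\ell_k=1$, we obtain
\begin{equation}\label{eq:KL}
 \KL(\Pp_n\|\Qq_n)=\sum_{k=3}^n\Et_k[\ell_k\log\ell_k]
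 \le\sum_{k=3}^n\Et_k(\ell_k-1)^2\le C\Delta_n^2.
\end{equation}
By \eqref{eq:distances}, this also bounds $\TV(\Pp_n,\Qq_n)^2$.
\end{proof}

\section{The cavity bound and the one-vertex expansion}
\label{sec:cavity}

For fixed $d$ and $\beta$, the parameter $\eps$ and both bounds in
Proposition~\ref{prop:increment} increase with $n$. It therefore suffices to
treat $k=n$. In this section we also allow $n=2$, and we abbreviate
\[
 \Et=\Et_n,\qquad \ell=\ell_n,\qquad \chi=\Et(\ell-1)^2.
\]

\subsection{Bayes' formula and the star estimate}

Let $\E_{X_n}$ denote integration over $X_n$ alone. For a square-integrable
function $f$ of the latent points and a set $U\subseteq[n-1]$, define
\[
 f_U=\E_{X_n}\Bigl[f\prod_{j\in U}\beta B_{jn}\Bigr],\qquad
 \Lambda f=\sum_{U\subseteq[n-1]}\E[f_U\mid\cF_{n-1}]\prod_{j\in U}Y_{jn}.
\]

Given $\cF_{n-1}$ and all the points, the signs at vertex $n$ have density
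$\prod_{j<n}(1+\beta B_{jn}Y_{jn})$ with respect to uniform signs. Also, $X_n$
is independent of $(X_{[n-1]},\cF_{n-1})$. Expanding the product gives
$\E[\psi f]=\Et[\psi\,\Lambda f]$ for every function $\psi$ of the graph. Thus
\begin{equation}\label{eq:bayes}
 \ell=\Lambda1,\qquad \E[f\mid\cF_n]=\frac{\Lambda f}{\ell}.
\end{equation}
The summands of $\Lambda f$ are orthogonal under $\Pt_n$, so
\begin{equation}\label{eq:parseval}
 \Et(\Lambda f)^2=\sum_U\Pi(f_U),\qquad\text{where }
 \Pi(F)=\bigl\|\E[F\mid\cF_{n-1}]\bigr\|_2^2.
\end{equation}

When $f=1$ we write $\eta_U$ for $f_U$. By Lemma~\ref{lem:features},
\begin{equation}\label{eq:eta}
 \eta_\varnothing=1,\qquad \eta_{\{i\}}=0,\qquad \eta_{\{i,j\}}=\delta B_{ij},
 \qquad\text{and hence}\quad \chi=\sum_{|U|\ge2}\Pi(\eta_U).
\end{equation}

The first lemma shows that each new neighbor of the deleted vertex contributes
a factor of order $\eps$, even after summing over the choice of neighbors.

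\begin{lemma}[Star estimate]\label{lem:star}
Let $h=h(X_n)$ be square integrable, and let $J\subseteq[n-1]$ have $m$
elements. Then
\[
 \binom nm\|h_J\|_4^2\le(50\eps)^m\|h\|_2^2.
\]
\end{lemma}

\begin{proof}
For $m=0$ this is Jensen's inequality, so let $m\ge1$. Introduce an independent
copy $X_n'$ of $X_n$, with feature $q_n'$. Integrating out $X_J$ by
\eqref{eq:moments} and applying Cauchy--Schwarz gives
\[
 \|h_J\|_2^2=\delta^m\,\E\bigl[h(X_n)h(X_n')\langle q_n,q_n'\rangle^m\bigr]
 \le\delta^m\|h\|_2^2\,\|B_{12}\|_{2m}^m
 \le\Bigl(\frac{2m\eps}n\Bigr)^m\|h\|_2^2.
\]

The function $h_J$ is linear in each feature $q_j$, $j\in J$. Every form $F$
that is linear in each of $m$ independent features satisfies
$\|F\|_4^2\le9^m\|F\|_2^2$, by the usual induction. Indeed, write
$F=\langle q_j,H\rangle$, where the coordinates $H_1,\dots,H_N$ of $H$ in an
orthonormal basis are forms in the other $m-1$ features. Then
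\eqref{eq:moments} gives
\[
 \|F\|_4^2\le\frac9N\Bigl\|\sum_aH_a^2\Bigr\|_2
 \le\frac9N\sum_a\|H_a\|_4^2
 \le\frac{9^m}N\sum_a\|H_a\|_2^2=9^m\|F\|_2^2.
\]
The lemma follows from $\binom nm\le(en/m)^m$ and $18e<50$.
\end{proof}

\subsection{Small denominators and exchangeability}

To use \eqref{eq:bayes}, we must handle the event that $\ell$ is small. This
event is symmetric in the first $n-1$ vertices. It therefore says little about
any few of the latent points.

\begin{lemma}[Cavity inequality]\label{lem:cavity}
Let $n\in S\subseteq[n]$, and let $f=f(X_S)$ satisfy $\|f\|_4\le1$. For every
function $\psi$ of the graph with $|\psi|\le1$,
\[
 \bigl\|\E[f\mid\cF_n]-\psi\bigr\|_2^2
 \le2\,\Et(\Lambda f-\psi\ell)^2+8\chi+8\sqrt{|S|\chi/n}.
\]
\end{lemma}

\begin{proof}
Let $\cD=\{\ell<1/2\}$ and $p=\mathbb P(\cD)$. By Chebyshev's inequality,
$p\le\frac12\Pt_n(\cD)\le2\chi$. By \eqref{eq:bayes}, the contribution of
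$\cD^c$ to the left side is
\[
 \Et\bigl[\mathbf 1_{\cD^c}(\Lambda f-\psi\ell)^2/\ell\bigr]
 \le2\,\Et(\Lambda f-\psi\ell)^2.
\]
Put $\xi_S=\mathbb P(\cD\mid X_S)-p$. By conditional Jensen and
Cauchy--Schwarz, the contribution of $\cD$ is at most
\[
 \E\bigl[(|f|+1)^2\mathbf 1_\cD\bigr]
 =\E\bigl[(|f|+1)^2(p+\xi_S)\bigr]\le4\bigl(p+\|\xi_S\|_2\bigr).
\]
It remains to prove that $\|\xi_S\|_2^2\le4|S|\chi/n$.

Since $X_n$ is independent of the graph, $\E[\xi_S\mid X_n]=0$. This settles
the case $|S|=1$. Otherwise choose
\[
 M=\Bigl\lfloor\frac{n-1}{|S|-1}\Bigr\rfloor\ge\frac n{2|S|}
\]
sets $S_1,\dots,S_M\subseteq[n]$ of size $|S|$ that contain $n$ and are
otherwise disjoint. Given $X_n$, the variables $\xi_{S_a}$ are independent and
centered, so they are orthogonal. Permutations of $[n-1]$ preserve $\Pp_n$ and
$\Pt_n$, and hence $\cD$. Thus every $\xi_{S_a}$ has norm $\|\xi_S\|_2$, and
\[
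 M\|\xi_S\|_2^2=\E\Bigl[\mathbf 1_\cD\sum_{a=1}^M\xi_{S_a}\Bigr]
 \le\sqrt{pM}\,\|\xi_S\|_2.
\]
Therefore $\|\xi_S\|_2^2\le p/M\le4|S|\chi/n$.
\end{proof}

\subsection{Closure of the posterior bound}

Call $f(X_S)$ \emph{centered} if, for at least one $v\in S$, integrating out
$X_v$ gives zero identically. Let $\rho$ be the smallest number such that
\begin{equation}\label{eq:rho}
 \bigl\|\E[f\mid\cF_n]\bigr\|_2^2\le2^{|S|}\rho\,\|f\|_4^2
\end{equation}
for all $S\subseteq[n]$ and all centered $f(X_S)\in L^4$. Jensen's inequality
gives $\rho\le1$. Since $\cF_{n-1}\subseteq\cF_n$, the right side of
\eqref{eq:rho} also bounds $\Pi(f)$.

\begin{lemma}[Uniform posterior bound]\label{lem:posterior}
There is an absolute constant $\eps_0\in(0,1/200]$ such that $\eps\le\eps_0$
implies
\[
 \rho\le C\delta\qquad\text{and}\qquad \chi\le C\eps^2\delta.
\]
\end{lemma}

\begin{proof}
Assume $\eps\le1/200$.

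\medskip\noindent\textit{Step 1. The denominator.}
For nonempty $U$, the function $\eta_U(X_U)$ is centered because it is linear
in each of its features. Lemma~\ref{lem:star} with $h=1$, together with
\eqref{eq:rho} and \eqref{eq:eta}, gives
\begin{equation}\label{eq:denominator}
 \sum_{|U|=m}\Pi(\eta_U)\le(100\eps)^m\rho\quad(m\ge2),
 \qquad\text{so}\quad \chi\le C\eps^2\rho.
\end{equation}

\medskip\noindent\textit{Step 2. The numerator.}
Let $f(X_S)$ be centered, with $\|f\|_4\le1$. After relabeling the vertices, we
may assume that $n\in S$ and $\E_{X_n}f=0$. Split a set $U\subseteq[n-1]$ into
$I=U\cap S$ and $J=U\setminus S$, and put $m=|J|$. Then $f_U=h_J$, where
$h=f\prod_{i\in I}\beta B_{in}$. Applying Lemma~\ref{lem:star} with
$X_{S\setminus\{n\}}$ held fixed yields
\begin{equation}\label{eq:conditional-star}
 \binom nm\,\E\bigl[f_U^4\mid X_{S\setminus\{n\}}\bigr]^{1/2}
 \le(50\eps)^m\,\E_{X_n}h^2.
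\end{equation}

Suppose first that $I$ contains some $i$. Then
$\|h\|_2^2\le\beta^2\|f\|_4^2\|B_{in}\|_4^2\le9\delta$. Averaging
\eqref{eq:conditional-star} and using Jensen's inequality, we get
\[
 \binom nm\Pi(f_U)\le\binom nm\|f_U\|_2^2\le9\delta(50\eps)^m.
\]

Suppose next that $I=\varnothing$, so that $h=f$. If $m=0$, then $f_U=0$. If
$m\ge1$, then $f_U$ depends on $|S|-1+m$ points and is centered, because it is
linear in $q_j$ for $j\in J$. Squaring and averaging
\eqref{eq:conditional-star} gives $\binom nm\|f_U\|_4^2\le(50\eps)^m$. Hence
\eqref{eq:rho} gives
\[
 \binom nm\Pi(f_U)\le2^{|S|}\rho\,(100\eps)^m.
\]

There are fewer than $2^{|S|}$ choices of $I$ and at most $\binom nm$ choices
of $J$. Therefore, for every $m\ge0$,
\begin{equation}\label{eq:numerator}
 \sum_{U:\,|U\setminus S|=m}\Pi(f_U)
 \le2^{|S|}(100\eps)^m\bigl(9\delta+\rho\,\mathbf 1_{\{m\ge1\}}\bigr).
\end{equation}
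Summing over $m$ in \eqref{eq:parseval} gives
$\Et(\Lambda f)^2\le C2^{|S|}(\delta+\eps\rho)$.

\medskip\noindent\textit{Step 3. Absorption.}
By \eqref{eq:scales}, $\eps/n\le\delta$. Thus \eqref{eq:denominator} implies
\[
 \chi+\sqrt{\chi/n}\le C\eps^2\rho+C\sqrt{\delta\cdot\eps\rho}
 \le C(\delta+\eps\rho).
\]
Lemma~\ref{lem:cavity} with $\psi=0$ now gives
$\|\E[f\mid\cF_n]\|_2^2\le C_12^{|S|}(\delta+\eps\rho)$ for an absolute
constant $C_1$. Since $S$ and $f$ were arbitrary,
\[
 \rho\le C_1(\delta+\eps\rho).
\]
Take $\eps_0=\min\{1/200,\,1/(2C_1)\}$. As $\rho$ is finite, we conclude that
$\rho\le2C_1\delta$. The bound on $\chi$ follows from \eqref{eq:denominator}.
\end{proof}

\subsection{The triangle term}

\begin{proof}[Proof of Proposition~\ref{prop:increment}]
Since $\eps^2\delta=n^2\tau^2$, Lemma~\ref{lem:posterior} gives
\eqref{eq:increment-a}. For \eqref{eq:increment-b}, put
$\omega=\eps+N^{-1/2}$. We first show that, for all $i\ne j$,
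\begin{equation}\label{eq:edge}
 \Bigl\|\E[B_{ij}\mid\cF_n]-\frac\beta NY_{ij}\Bigr\|_2^2\le\frac{C\omega\delta}N.
\end{equation}

By symmetry, take $\{i,j\}=S=\{1,n\}$. The function $f=\sqrt NB_{1n}/3$
satisfies $\E_{X_n}f=0$ and $\|f\|_4\le1$. We have $f_\varnothing=0$ and
$f_{\{1\}}=\beta/(3\sqrt N)$. Hence the terms of $\Lambda f$ with
$U\subseteq S$ sum to
\[
 \psi=\frac{\beta Y_{1n}}{3\sqrt N}.
\]
The remaining terms have $m\ge1$ in \eqref{eq:numerator}. Since
$\rho\le C\delta$, it follows that $\Et(\Lambda f-\psi)^2\le C\eps\delta$.
Moreover, because $\eps/n=\delta/\sqrt N$,
\[
 \Et(\psi-\psi\ell)^2\le\chi\le C\eps^2\delta,\qquad
 \sqrt{\chi/n}\le C\delta\sqrt{\eps N^{-1/2}}\le C\omega\delta.
\]
Lemma~\ref{lem:cavity} gives $\|\E[f\mid\cF_n]-\psi\|_2^2\le C\omega\delta$,
which is \eqref{eq:edge}.

Now compare $\ell=\Lambda1$ with $1+z_n$, coefficient by coefficient. By
\eqref{eq:eta}, the identity $\tau=\delta\beta/N$, and orthogonality,
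\[
 \Et(\ell-1-z_n)^2
 =\delta^2\sum_{i<j<n}\Bigl\|\E[B_{ij}\mid\cF_{n-1}]-\frac\beta NY_{ij}\Bigr\|_2^2
 +\sum_{|U|\ge3}\Pi(\eta_U).
\]
By \eqref{eq:edge} for the graph on $n-1$ vertices, the first term is at most
$C\omega n^2\delta^3/N=C\omega\eps^2\delta$. By \eqref{eq:denominator}, the
second is at most $C\eps^3\delta$. This proves \eqref{eq:increment-b}.
\end{proof}

\section{The critical window}
\label{sec:critical}

In this section assume that $\Delta_n\le b$ and $\eps\le\eps_0$. Put
$s=n|\tau|$. By \eqref{eq:scales} and $|\beta|\le1$,
\begin{equation}\label{eq:critical-scales}
 ns^2\le27b^2,\qquad s\le\eps N^{-1/2}\le N^{-1/2},\qquad
 \eps+N^{-1/2}\le C_bN^{-1/6}.
\end{equation}

Let $\Av_k$ denote the uniform average over the signs $(Y_{jk})_{j<k}$, with
the graph on $[k-1]$ held fixed. On functions of the graph on $[k]$, this is
conditional expectation given $\cF_{k-1}$ under both $\Qq_n$ and $\Pt_k$. The
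variable $z_k$ is a quadratic form in these signs, with coefficients $\pm\tau$.
Hence, using \eqref{eq:hyper} for the last bound,
\begin{equation}\label{eq:z}
 \Av_kz_k=0,\qquad \Av_kz_k^2=v_k:=\tau^2\tbinom{k-1}2\le s^2,\qquad
 \Av_kz_k^4\le81s^4.
\end{equation}
The conditional variances $v_k$ are deterministic and sum to $\Delta_n^2$.

The approximation $1+z_k$ to $\ell_k$ can be negative. We replace it by
\[
 g_k=\frac{1+z_k+z_k^2/2}{1+v_k/2},\qquad\text{and set}\quad R_n=\prod_{k=3}^ng_k.
\]
Then $g_k\ge1/3$ and $\Av_kg_k=1$. In particular, $R_n$ is a probability
density with respect to $\Qq_n$.

\begin{proposition}[Comparison with a triangle likelihood]\label{prop:comparison}
We have
\begin{align}
 \E_{\Qq_n}\bigl(\sqrt{L_n}-\sqrt{R_n}\bigr)^2&\le C_bN^{-1/6},\label{eq:hellinger}\\
 \E_{\Qq_n}\bigl|\log R_n-(\Delta_nW_n-\Delta_n^2/2)\bigr|&\le C_bN^{-1/2},\label{eq:logR}\\
 \E_{\Qq_n}R_n^{-1}&\le C_b.\label{eq:inverse}
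\end{align}
\end{proposition}

\begin{proof}
Since $g_k-1-z_k=\{z_k^2-v_k(1+z_k)\}/(2+v_k)$, the bounds \eqref{eq:z} give
\begin{equation}\label{eq:g}
 \Av_k(g_k-1-z_k)^2\le Cs^4,\qquad \Av_k(g_k-1)^2\le Cs^2.
\end{equation}
Both $\ell_k$ and $g_k$ have mean one under $\Pt_k$. Using $\log x\le x-1$,
then \eqref{eq:increment-b} and \eqref{eq:g}, we obtain
\[
 \E_{\Pp_n}\log\frac{L_n}{R_n}
 =\sum_{k=3}^n\Et_k\Bigl[\ell_k\log\frac{\ell_k}{g_k}\Bigr]
 \le\sum_{k=3}^n\Et_k\frac{(\ell_k-g_k)^2}{g_k}
 \le Cns^2\bigl(\eps+N^{-1/2}+s^2\bigr).
\]
With \eqref{eq:distances} and \eqref{eq:critical-scales}, this proves
\eqref{eq:hellinger}.

The function $\log(1+z+z^2/2)-z$ vanishes at zero, and its derivative
$-z^2/(2+2z+z^2)$ has absolute value at most $z^2$. Hence
\[
 |\log g_k-z_k+v_k/2|\le|z_k|^3+v_k^2.
\]
Summing over $k$ and using \eqref{eq:factor} and \eqref{eq:z}, we bound the
left side of \eqref{eq:logR} by $Cns^3\le C_bN^{-1/2}$.

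Finally, $g_k^{-1}=2-g_k+(g_k-1)^2/g_k$, so \eqref{eq:g} gives
$\Av_kg_k^{-1}\le1+Cs^2$. Averaging successively over $k=n,n-1,\dots,3$ yields
$\E_{\Qq_n}R_n^{-1}\le e^{Cns^2}\le C_b$.
\end{proof}

\section{Quantitative likelihood and testing bounds}
\label{sec:quantitative}

The last ingredient is a normal approximation under the null law. Because the
conditional variances in \eqref{eq:z} are deterministic, Lindeberg's
replacement argument \cite{Lindeberg} applies directly.

\begin{lemma}[Null normal approximation]\label{lem:clt}
Under the assumptions of Section~\ref{sec:critical}, let $Z$ be standard
normal. For every $1$-Lipschitz function $\phi$,
\[
 \bigl|\E_{\Qq_n}\phi(\Delta_nW_n)-\E\phi(\Delta_nZ)\bigr|\le C_bN^{-1/6}.
\]
\end{lemma}

\begin{proof}
For $u>0$, put $\phi_u(x)=\E\phi(x+uZ)$. Then $|\phi_u-\phi|\le u$ and
$|\phi_u'''|\le Cu^{-2}$. Draw the graph from $\Qq_n$, and independently draw
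independent centered normal variables $\zeta_k$ with variances $v_k$. Put
\[
 T_k=\sum_{3\le j<k}z_j+\sum_{k<j\le n}\zeta_j.
\]
This sum does not involve the signs averaged by $\Av_k$. By \eqref{eq:z}, the
Taylor expansions of $\phi_u(T_k+z_k)$ and $\phi_u(T_k+\zeta_k)$ about $T_k$
have the same expectation up to second order. The two expectations therefore
differ by at most $Cu^{-2}s^3$.

These differences telescope, and $\sum_k\zeta_k$ has the law of $\Delta_nZ$.
The total error is thus at most $2u+Cu^{-2}ns^3$. Take $u=s^{1/3}$ and apply
\eqref{eq:critical-scales}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
If $\eps>\eps_0$, then \eqref{eq:scales} bounds $N$ in terms of $b$. In that
case \eqref{eq:TV} and \eqref{eq:LAN} hold for large $C_b$, since their left
sides are at most one. We may therefore assume $\eps\le\eps_0$.

\medskip\noindent\textit{Step 1. Total variation.}
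The functions $x\mapsto(1-x)_+$ and $x\mapsto(1-e^x)_+$ are $1$-Lipschitz.
Start from $\TV(\Pp_n,\Qq_n)=\E_{\Qq_n}(1-L_n)_+$. By \eqref{eq:distances} and
\eqref{eq:hellinger}, replacing $L_n$ by $R_n$ costs at most $C_bN^{-1/12}$.
By \eqref{eq:logR} and Lemma~\ref{lem:clt}, replacing $\log R_n$ by
$\Delta_nZ-\Delta_n^2/2$ then costs at most $C_bN^{-1/6}$. Since
\[
 \E\bigl(1-e^{\Delta_nZ-\Delta_n^2/2}\bigr)_+
 =\Phi(\Delta_n/2)-\Phi(-\Delta_n/2)=2\Phi(\Delta_n/2)-1,
\]
this proves \eqref{eq:TV}.

\medskip\noindent\textit{Step 2. The log-likelihood.}
By Cauchy--Schwarz, \eqref{eq:hellinger} and \eqref{eq:inverse},
\[
 \E_{\Qq_n}\bigl|\sqrt{L_n/R_n}-1\bigr|\le C_bN^{-1/12}.
\]
On the event in \eqref{eq:LAN}, at least one of $|\log(L_n/R_n)|$ and
$|\log R_n-(\Delta_nW_n-\Delta_n^2/2)|$ exceeds $t/2$. In the first case,
$|\sqrt{L_n/R_n}-1|\ge1-e^{-t/4}\ge t/8$. Markov's inequality, applied to the
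last display and to \eqref{eq:logR}, proves \eqref{eq:LAN}.

\medskip\noindent\textit{Step 3. The two consequences.}
Part (i) is immediate from \eqref{eq:TV}. Under the hypotheses of (ii),
\[
 N^4=\binom n3\frac{\beta^6}{\Delta_n^2}\ge\frac{(c_-n^{1-r})^3}{27b^2}.
\]
Thus $N^{-1/12}$ is at most $n^{-(1-r)/16}$ times a constant depending on $b$
and $c_-$. Since $t^{-1}\le t^{-2}$, part (ii) follows.
\end{proof}

\section{Discussion}

The posterior estimates require only $n\beta^2\le\eps_0N^{3/2}$, whereas
detection begins at $n\beta^2\asymp N^{4/3}$. This gap is why one argument
covers both indistinguishability and the critical window. It also means that
the entropy bound \eqref{eq:KL} remains valid in part of the detectable regime.

The sphere enters only through Lemma~\ref{lem:features}. Both theorems
therefore hold for any independent, identically distributed features in an
$N$-dimensional space with the properties listed there. One example is the
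linear kernel $(1+\beta t)/2$, with $q_i=X_i$ and $N=d$.

The linear growth in $p$ in \eqref{eq:moments} is what the star estimate needs:
the factor $m^m$ from the moment of order $2m$ is canceled by the binomial
coefficient. Harmonics of degree three and higher do not satisfy this moment
bound uniformly in $d$, and other detection phenomena occur for them
\cite{Luo,LLcubic}. We do not claim that the exponent $1/12$ in
Theorem~\ref{thm:critical} is optimal.

\appendix
\section{Feature preliminaries}
\label{app:features}

\begin{proof}[Proof of Lemma~\ref{lem:features}]
For unit vectors $x$ and $y$,
\[
 \operatorname{tr}\bigl[(xx^\top-I_d/d)(yy^\top-I_d/d)\bigr]
 =\langle x,y\rangle^2-1/d.
\]
This gives the norm and the inner products of the features. Centering follows
from $\E X_iX_i^\top=I_d/d$.

For the moments we use the standard radial comparison with a Gaussian vector,
which also appears in \cite{DMSWX}. Write a standard Gaussian vector in
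$\mathbb R^d$ as $G=|G|X$, where $X$ is uniform on the sphere and independent
of $|G|$. For $H\in V$, the variable $\langle q_i,H\rangle$ has the law of
$\sqrt{d/(d-1)}\,X^\top HX$, and
\[
 \|G^\top HG\|_p=\bigl\||G|^2\bigr\|_p\,\|X^\top HX\|_p.
\]
Since $H$ is traceless, $\E(G^\top HG)^2=2\|H\|_\HS^2$. Also,
$\E|G|^4=d(d+2)$. Therefore
\[
 \E\langle q_i,H\rangle^2=\frac d{d-1}\cdot\frac{2\|H\|_\HS^2}{d(d+2)}
 =\frac{\|H\|_\HS^2}N,
\]
and polarization gives the identity in \eqref{eq:moments}. The inequality in
\eqref{eq:moments} follows from \eqref{eq:hyper} applied to $G^\top HG$,
because $\||G|^2\|_p\ge\||G|^2\|_2$.

Finally, rotating all the latent points by the same orthogonal matrix preserves
their joint law with the graph. The conditional law of $X_i$ given the graph is
therefore rotation invariant, and hence uniform.
\end{proof}

\end{document}
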